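\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sub}{sub}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\HomR}{\textup{\textsc{HomRec}}}
\newcommand{\UnHomR}{\textup{\textsc{UnHomRec}}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\tp}{\mathsf{T}}

\title{Homomorphism Reconstruction Is NEXP-Complete\\ for Constraint Graphs with Three Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homomorphism reconstruction problem asks whether some graph receives prescribed numbers of homomorphisms from given constraint graphs. Gervens, Grohe, H\"artel, and da Silva Fonseca (STACS 2026) proved it NEXP-complete for counts in binary, using constraint graphs that grow with the instance. We prove NEXP-completeness for six fixed constraint graphs, the connected graphs with at most three edges. With at most two edges the problem is in PSPACE.

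We also prove NEXP-completeness for the connected subgraphs of any fixed connected graph that has at least four edges and is not a star. In particular, it is NEXP-complete to decide whether five given integers are the numbers of walks of lengths $0,\dots,4$ in a graph. The unary versions of these hard problems are solvable in polynomial time if and only if $\EE=\NE$.
\end{abstract}

\section{Introduction}

The numbers $\hom(F,G)$ of homomorphisms from graphs $F$ to a graph $G$ describe the structure of $G$ numerically. Taken over all $F$, they determine $G$ \cite{Lovasz67}, and taken over all trees or all paths, they capture natural relaxations of isomorphism \cite{DellGR18,Dvorak10}. A finite set of graphs $F$ yields an embedding of graphs into a finite-dimensional vector space \cite{Grohe20}. This paper is about recognising the image of such an embedding. For a class $\CF$ of \emph{constraint graphs}, the problem reads as follows.

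\begin{center}
\fbox{\begin{minipage}{.92\linewidth}
$\HomR(\CF)$\\[2pt]
\textbf{Input:} Graphs $F_1,\dots,F_k\in\CF$ and counts $m_1,\dots,m_k\in\mathbb N$, written in binary.\\
\textbf{Question:} Does some graph $G$ satisfy $\hom(F_i,G)=m_i$ for all $i$?
\end{minipage}}
\end{center}

B\"oker, H\"artel, Runde, Seppelt, and Standke \cite{BokerHRSS24} introduced the problem, placed it in $\NEXP$, and constructed a finite set $\CF$ for which it is $\NP$-hard. Gervens, Grohe, H\"artel, and da Silva Fonseca \cite{GervensGHS26} then proved that it is $\NEXP$-complete for the class of all graphs. Their reduction writes a circuit into the constraint graphs, so both the number and the size of these graphs are unbounded. In a concrete embedding, however, the constraint graphs are fixed, and usually they are very small.

We show that this does not make the problem easier. Let $P_r$ be the path with $r$ \emph{edges}, $C_r$ the cycle with $r$ edges, and $S_3$ the star with three leaves. The connected graphs with at most three edges are $P_0,P_1,P_2,P_3,S_3$, and $C_3$.

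\begin{theorem}\label{thm:three}
$\HomR(\{P_0,P_1,P_2,P_3,S_3,C_3\})$ is $\NEXP$-complete. The same holds if the counts refer to subgraphs instead of homomorphisms.
\end{theorem}

Here all graphs are simple, uncoloured, and unlabelled, and an instance consists of just six integers. The triangle is not essential: from four edges on, every connected graph other than a star causes hardness.

\begin{theorem}\label{thm:four}
Let $F$ be a connected graph with at least four edges that is not a star, and let $\CF$ be the set of its connected subgraphs. Then $\HomR(\CF)$ is $\NEXP$-complete.
\end{theorem}

For $F=P_4$, this says that it is $\NEXP$-complete to decide whether there is a graph with given numbers of walks of lengths $0,1,2,3,4$. Stars are a true exception. A \emph{star forest} is a graph whose components are stars, where $P_0,P_1,P_2$ count as stars.

\begin{proposition}\label{prop:stars}
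If $\CF$ is the class of all star forests, then $\HomR(\CF)\in\PSPACE$.
\end{proposition}

Every graph with at most two edges is a star forest. Hence the bound of three edges in Theorem~\ref{thm:three} is optimal unless $\PSPACE=\NEXP$. Under the same assumption, Theorem~\ref{thm:four} locates the threshold for several other parameters. The paths $P_0,\dots,P_4$ have pathwidth at most $1$, maximum degree at most $2$, vertex cover number at most $2$, and treedepth at most $3$, and lowering any of these bounds leaves only star forests. Likewise, the problem is hard for trees of diameter at most $3$, whereas trees of smaller diameter are stars.

Let $\UnHomR(\CF)$ be the variant with counts in unary. Gervens et al.\ solve it in polynomial time for stars of bounded size. They ask whether its parameterisation by $\sum_i|V(F_i)|$ is in $\mathsf{XP}$, in the sense that every fixed parameter value admits a polynomial-time algorithm. Our reductions answer this question, and they show that the star algorithm is unlikely to extend even to short paths.

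\begin{corollary}\label{cor:unary}
For each set $\CF$ in Theorems~\ref{thm:three} and~\ref{thm:four}, the following are equivalent.
\begin{enumerate}
\item $\UnHomR(\CF)$ is solvable in polynomial time.
\item $\UnHomR(\CF')$ is solvable in polynomial time for every finite set $\CF'$ of graphs.
\item $\EE=\NE$.
\end{enumerate}
\end{corollary}

The hardness proof reduces from $3$-colouring an exponentially large periodic graph, and it has three ingredients. First, colours cannot be simulated by gadgets in the constraint graphs, so we let the counts force them into $G$, as cliques of vastly different sizes. Reading the counts digit by digit then reveals many statistics of the sparse graph between the cliques. Second, we use degrees as addresses of vertices, so that a single sum of squares fixes the position of all edges of the periodic graph. Third, the reduction must output exact counts without knowing a $3$-colouring. We interleave copies of the instance in such a way that the counts do not depend on it.

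\subsection*{Related Work}

The closest results are those of \cite{BokerHRSS24,GervensGHS26} described above. Like these papers, we treat coloured graphs first and remove the colours afterwards. They do the latter by attaching Kneser graphs to the constraint graphs. Forcing structure through a tight quadratic inequality is the idea behind the regularity constraints of \cite{GervensGHS26}, and it is common in the theory of finitely forcible graphons \cite{LovaszS11}. Our lemma on finding cliques is a stability statement related to the extremal problem of Ahlswede and Katona \cite{AhlswedeK78}.

Periodically specified instances are a well-known source of exponential jumps in complexity; see \cite{MaratheHRS98}. Encoding the input in the size of a structure with fixed local rules goes back to work on first-order spectra \cite{JonesS74} and is central to \cite{GottesmanI13}. The connection between unary languages and the question whether $\EE=\NE$ is due to Book \cite{Book74}. Our interleaving uses Prouhet's partition of an interval into sets with equal power sums \cite{Prouhet51}.

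Several neighbouring realisation problems have been studied. Erd\H{o}s and Mikl\'os \cite{ErdosM16} prove $\NP$-completeness when the numbers of first and second neighbours are prescribed for every vertex. Zens, Barth, Watel, and Weisser \cite{ZensBWW26} prove $\Sigma_2^p$-completeness for a problem on induced counts of coloured graphs that are part of the input. Barcel\'o, Lanzinger, and Romero \cite{BarceloLR26} classify the dual problem, in which the targets of the homomorphisms are given and the source is sought. Schein \cite{Schein26} studies the exact realisation of edge counts and induced three-vertex counts in the interior of the feasible region. Our instances lie very close to the boundary of the feasible region.

\subsection*{Organisation of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hard} contains the proofs of Theorems~\ref{thm:three} and~\ref{thm:four}. Corollary~\ref{cor:unary} is derived in Section~\ref{sec:unary}, and Proposition~\ref{prop:stars} in Section~\ref{sec:stars}.

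\section{Preliminaries}\label{sec:prelim}

For integers $k,\ell$, let $[k,\ell]=\{k,\dots,\ell\}$ and $[k]=[1,k]$. The number of subgraphs of $G$ isomorphic to $F$ is $\sub(F,G)$. The classes $\EE$ and $\NE$ consist of the languages decidable in deterministic and nondeterministic time $2^{O(n)}$, respectively. By padding, $\NE$ contains a language that is $\NEXP$-complete under polynomial-time many-one reductions.

A solvable reconstruction instance has a solution with at most $\sum_i m_i|V(F_i)|$ vertices \cite[Lemma~6]{BokerHRSS24}. Hence $\HomR(\CF)\in\NE$ for every finite $\CF$.

In this paper, a \emph{coloured graph} is a graph $H$ together with a partition of its vertices into \emph{independent} sets $V_1,\dots,V_q$. We write $s(v)$ for the degree of $v$ and $s_i(v)$ for its number of neighbours in $V_i$. A \emph{local statistic} is a sum
\[
 \sum_{v_0\dots v_r}\psi\bigl(s(v_0),\dots,s(v_r)\bigr)
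\]
over all walks of a fixed length $r\le2$ with a fixed sequence of colours, where $\psi$ is a monic monomial of degree at most $3$ that is not constant if $r=0$. Local statistics ignore isolated vertices. The following quantities are sums of local statistics; $E_{ij}$ denotes the set of edges between $V_i$ and $V_j$.
\begin{align*}
 e_{ij}&=|E_{ij}|, &
 a_i&=\sum_{v\in V_i}s(v), &
 b_i&=\sum_{v\in V_i}s(v)^2, &
 \eta&=\sum_v s(v)^3,\\
 y_{ij}&=\sum_{uv\in E_{ij}}\bigl(s(u)+s(v)\bigr), &
 p_i&=\sum_v s_i(v)^2, &
 \sigma_i&=\sum_v s_i(v)s(v), &
 \zeta&=\sum_{uv\in E(H)}s(u)s(v).
\end{align*}
Note that $e_{ii}=0$ and $a_i=\sum_je_{ij}=\sum_vs_i(v)$.

Number the six permutations of $[3]$ by the residues modulo $6$. For $\nu\in[0,6^6-1]$, let $\operatorname{ds}(\nu)$ be the digit sum of $\nu$ in base $6$, and let $\pi_\nu$ be the permutation with number $\operatorname{ds}(\nu)\bmod 6$.

\begin{lemma}[Prouhet \cite{Prouhet51}]\label{lem:prouhet}
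If $g$ is a polynomial of degree at most $5$, then $\sum_{\nu:\,\pi_\nu=\pi}g(\nu)$ is the same for all six permutations $\pi$.
\end{lemma}
\begin{proof}
For every sixth root of unity $\xi\ne1$, the polynomial
$\sum_\nu\xi^{\operatorname{ds}(\nu)}x^\nu=\prod_{i=0}^5\sum_{j=0}^5(\xi x^{6^i})^j$
has a zero of order $6$ at $x=1$. Thus $\sum_\nu\xi^{\operatorname{ds}(\nu)}g(\nu)=0$, and Fourier inversion gives the claim.
\end{proof}

\section{NEXP-Completeness for Small Constraint Graphs}\label{sec:hard}

Let $S_3^+$ be the tree obtained from $S_3$ by subdividing one edge. With $\mathcal P=\{P_0,P_1,P_2,P_3\}$, put
\[
 \CF_1=\mathcal P\cup\{S_3,C_3\},\qquad
 \CF_2=\mathcal P\cup\{P_4\},\qquad
 \CF_3=\mathcal P\cup\{C_4\},\qquad
 \CF_4=\mathcal P\cup\{S_3,S_3^+\}.
\]
Both main theorems will follow from the next statement.

\begin{theorem}\label{thm:reduction}
Let $L\in\NE$ and $\CF\in\{\CF_1,\dots,\CF_4\}$. There is a polynomial-time many-one reduction from $L$ to $\HomR(\CF)$ that maps each word $w$ to an instance with counts bounded by $2^{O(|w|)}$.
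\end{theorem}

We fix $L$ for the rest of the section. Constants may depend on $L$.

\subsection{Transforming Computations into Periodic Graphs}

A \emph{periodic graph} is described by integers $n$ and $\alpha_j,\beta_j,\ell_j$ for $j\in[k]$, all in binary, with $\alpha_j\ne\beta_j$ and $\ell_j\ge1$. Its vertex set is $[n]$. Its edges come in $k$ \emph{bundles}, and bundle $j$ consists of the edges from $\alpha_j+t$ to $\beta_j+t$ for $t\in[\ell_j]$. Parallel edges are allowed. The following lemma is a routine adaptation of the Cook--Levin construction.

\begin{lemma}\label{lem:periodic}
From a word $w$ one can compute in polynomial time the description of a periodic graph with $O(1)$ bundles and $2^{O(|w|)}$ vertices that is $3$-colourable if and only if $w\in L$.
\end{lemma}
\begin{proof}
Let $W$ be the integer with binary expansion $1w$. There are a polynomial $p$ and a deterministic polynomial-time one-tape machine such that $w\in L$ if and only if the machine accepts $1^W\#y$ for some $y\in\{0,1\}^{p(W)}$. For a suitable $T=W^{O(1)}$, we may assume that the input starts in cell $2$, that input and head stay within the cells $2,\dots,T-1$, and that the machine accepts by idling in a fixed state on a blank cell $2$ after fewer than $T$ steps.

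Store the state in the symbol under the head, and concatenate $T$ configurations of length $T$ to a word $u_1\dots u_{T^2}$. A word describes an accepting run on an input of the above form if and only if the following conditions hold.
\begin{itemize}
\item The symbols $u_1,\dots,u_T$ form such an initial configuration, and $u_{T+1}$ is blank. This restricts the symbols to a fixed set on each of $O(1)$ intervals.
\item For $2\le t\le T^2-T$, the symbol $u_{t+T}$ results from $u_{t-1}u_tu_{t+1}$ by the transition rule.
\item The symbol $u_{T^2-T+2}$ is the accepting one.
\end{itemize}
Encoding symbols by bits gives a CNF formula whose clauses fall into $O(1)$ families. Each family consists of at most $T^2$ consecutive translates of one clause of constant width.

Now apply the standard reduction to $3$-colouring \cite{GareyJS76}. It uses a palette triangle, two literal vertices per variable that are attached to the palette, and a constant-size gadget per clause that is attached to its literals and the palette. We replace the palette by $T^2$ triangles and join each vertex of one triangle to the two differently named vertices of the next. All these triangles must then be coloured alike. The variables for $u_t$ and the $t$th clause of each family use the $t$th triangle. Number the translates of each gadget vertex consecutively. Then the translates of each gadget edge form a bundle.
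\end{proof}

Multiply $n$ and all $\alpha_j,\beta_j,\ell_j$ by $6^6$, keeping their names, and call the resulting periodic graph $\Gamma_0$. It consists of $6^6$ interleaved copies of the original graph: in copy $\nu\in[0,6^6-1]$, the vertex $x$ becomes $6^6(x-1)+\nu+1$. So $\Gamma_0$ is $3$-colourable if and only if $w\in L$.

\medskip\noindent\emph{The Graph $\Gamma$.}
Add to $\Gamma_0$ the vertices $0$ and $n+1$ and a bundle with number $0$, given by $(\alpha_0,\beta_0,\ell_0)=(-1,0,n+1)$. This bundle is a path through $X=[0,n+1]$. Subdivide every edge by five new vertices to obtain a simple graph $\Gamma$. For $j\in[0,k]$ and $r\in[5]$, let $Y_{j,r}$ consist of the $r$th subdivision vertices of the edges of bundle $j$. The sets $X$ and $Y_{j,r}$ are the \emph{layers} of $\Gamma$. Every layer is independent, and every vertex has at most one neighbour in each layer.

Renumber the vertices as $1,\dots,N$ so that each layer is an interval. We keep the order of $X$, and we order $Y_{j,r}$ by increasing $t$ if $r$ is even and by decreasing $t$ if $r$ is odd. Then for any two layers $Y,Z$ with an edge between them, there is an integer $c_{YZ}$ such that
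\begin{equation}\label{eq:sum}
 u\in Y\text{ and }v\in Z\text{ are adjacent}\iff u+v=c_{YZ}.
\end{equation}

The vertices of $\Gamma_0$ and those in the layers $Y_{j,r}$ with $j\ge1$ are \emph{active}. The $6^6$ copies of an active vertex form a \emph{block}; within a block, the number of a vertex is an affine function of $\nu$. The edges between $Y_{j,3}$ and $Y_{j,4}$ for $j\ge1$ are the \emph{switch edges}. They form a matching. A proper $3$-colouring of $\Gamma_0$ extends uniquely to an assignment of \emph{marks} from $[3]$ to the active vertices such that the marks of two adjacent active vertices differ exactly if they are joined by a switch edge.

Finally, cut $X$ at both ends of each interval to which a layer $Y_{j,1}$ or $Y_{j,5}$ with $j\in[0,k]$ is attached. The resulting pieces of $X$ and the layers $Y_{j,r}$ are the \emph{atoms}. There are $O(1)$ atoms, and each is either a union of blocks or contains no active vertex. All vertices of an atom $A$ have neighbours in the same layers. We call these layers \emph{adjacent to $A$} and denote their number by $\delta_A$.

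\subsection{Statistics That Do Not Depend on the Witness}

We extend $\Gamma$ to a graph $H$ in which the degree of a vertex reveals its number. We use $H=H_1$ for $\CF_1,\CF_2,\CF_3$ and $H=H_2$ for $\CF_4$. In both cases, $[N]$ is the \emph{core} of $H$, the \emph{type} of a core vertex is its atom, and all new vertices are inactive.

\medskip\noindent\emph{The Graph $H_1$.}
Let $R=9N^3$. Attach leaves to each $x\in[N]$ until it has degree $R+x$. One of the leaves at $x$ is a \emph{tag}, and the others are \emph{plain}. For each atom $A$ there are two further types, one for the tags and one for the plain leaves attached to $A$.

\medskip\noindent\emph{The Graph $H_2$.}
Let $h=6N^3$. Add two \emph{end vertices} $0$ and $N+1$, each with a type of its own. For $t\in[0,N]$, add independent sets $Q^1_t,Q^2_t,Q^3_t$ of types $\mathsf Q^1,\mathsf Q^2,\mathsf Q^3$ with
\[
 |Q^1_t|=(2t+1)h,\qquad |Q^2_t|=2h(N+1-t)-1,\qquad |Q^3_t|=h.
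\]
Join any two consecutive sets in the sequence $\{t\},Q^1_t,Q^2_t,Q^3_t,\{t+1\}$ completely. The end vertices have degree $h$, and the other degrees are
\begin{equation}\label{eq:degrees}
 s(v)=\begin{cases}
 2h(t+1)+\delta_A&\text{if $v=t$ lies in the atom $A$},\\
 2h(t+1)&\text{if }v\in Q^2_t,\\
 2h(N+1-t)&\text{if }v\in Q^1_t\cup Q^3_t.
 \end{cases}
\end{equation}

\medskip\noindent\emph{The Target Values.}
Our colours are the inactive types and the pairs of an active type and a mark. Their number $q$ is bounded by a constant. Each assignment of marks turns $H$ into a coloured graph. Although $\Gamma_0$ need not be $3$-colourable, $H$ has a sixfold cover $\widehat H$ that can always be marked consistently. Its vertices are the triples $(v,\kappa,\kappa')$ with $v\in V(H)$ and distinct $\kappa,\kappa'\in[3]$. For every edge $uv$ of $H$, the vertex $(u,\kappa,\kappa')$ is adjacent to $(v,\kappa',\kappa)$ if $uv$ is a switch edge, and to $(v,\kappa,\kappa')$ otherwise. The vertex $(v,\kappa,\kappa')$ has the type of $v$ and, if $v$ is active, the mark $\kappa$. The \emph{target value} of a local statistic $\theta$, or of a sum $\theta$ of local statistics, is
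\[
 \theta^*=\theta(\widehat H)/6.
\]

\begin{lemma}\label{lem:targets}
The target values of the local statistics are integers bounded by $N^{O(1)}$, and they can be computed from $w$ in polynomial time. If $\Gamma_0$ is $3$-colourable, then $H$ can be marked so that all local statistics take their target values.
\end{lemma}
\begin{proof}
Fix a monomial $\psi$ and a sequence of $r+1\le3$ types. Consider the walks $v_0\dots v_r$ of $H$ with these types, weighted by $\psi(s(v_0),\dots,s(v_r))$, and let $\Theta\le N^{O(1)}$ be their total weight. Each walk has six lifts to $\widehat H$, and the number $c$ of lifts with prescribed marks depends only on the types and these marks. The corresponding target value is $c\Theta/6$. If no type is active, then $c=6$, and the statistic has its target value for every marking of $H$.

Define the \emph{index} of a core or end vertex to be its number, that of a leaf to be the number of its neighbour, and that of a vertex in $Q^i_t$ to be $t$. The indices of a type form an interval. On this interval, both the number of vertices of the type with a given index and their degree are affine functions of the index. For two types with an edge between them, adjacency is equivalent to a fixed relation $x'=\pm x+c'$ between the indices.

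Choose $j\in[0,r]$, if possible such that $v_j$ is active. Let $g(x)$ be the total weight of the walks in which $v_j$ has index $x$. By the previous paragraph, $g$ vanishes outside an interval, and on this interval it is a product of at most three multiplicities and at most three degrees, all affine in $x$. The interval and the factors can be read off the description of $\Gamma_0$. Hence $\Theta=\sum_xg(x)$ is computable in polynomial time.

Suppose that $v_j$ is active. Its multiplicity is $1$, so $g$ has degree at most $5$. Moreover, all vertices of a block see the same sequences of types along walks of length at most $2$. Indeed, the neighbours of a block in a given layer form a block if they are active. If $u$ is an inactive neighbour of an active vertex, then all other neighbours of $u$ are inactive, and their types depend only on the type of $u$. So the interval on which $g$ is supported is a union of blocks. By Lemma~\ref{lem:prouhet}, splitting a block according to $\pi_\nu$ gives six parts of equal weight. In particular, $6$ divides $\Theta$.

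Now let $\varphi$ be a proper $3$-colouring of the graph from Lemma~\ref{lem:periodic}. Colour copy $\nu$ in $\Gamma_0$ by $\pi_\nu\circ\varphi$, and extend this to marks on all active vertices. A walk of length at most $2$ uses at most one switch edge, possibly twice, and no inactive vertex has two active neighbours. So for each block there are distinct $\kappa,\kappa'$ with the following property: every walk under consideration in which $v_j$ is copy $\nu$ in this block has the same colours as its lift through $(v_j,\pi_\nu(\kappa),\pi_\nu(\kappa'))$. The six permutations produce the six ordered pairs of distinct marks, and each receives one sixth of the weight of the block. Thus the statistic has the value $c\Theta/6$.
\end{proof}

\subsection{Recovering a 3-Colouring from Coloured Statistics}

We turn to the converse. Throughout this subsection, $H'$ is a coloured graph with our $q$ colours in which all $e_{ij}$, and hence all $a_i$, take their target values. We delete its isolated vertices. The colours tell us the types and marks of the vertices of $H'$, and thus which vertices belong to its core and its layers. Two colours are adjacent in $H'$ only if they are adjacent in $\widehat H$.

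Call a quantity \emph{correct} if its value in $H'$ is one sixth of its value in $\widehat H$. A quantity is correct whenever it is given, in both graphs, by the same linear combination of correct quantities.

\begin{lemma}\label{lem:extract}
Suppose that there is a layer-preserving bijection $\lambda$ from the core of $H'$ to $[N]$ such that $\lambda(u)+\lambda(v)=c_{YZ}$ for every edge $uv$ between layers $Y$ and $Z$. Then $\Gamma_0$ is $3$-colourable.
\end{lemma}
\begin{proof}
By \eqref{eq:sum}, $\lambda$ maps the edges of the core to edges of $\Gamma$. The core has $|E(\Gamma)|$ edges, so $\lambda$ is an isomorphism. Each edge of $\Gamma_0$ thus corresponds to a path of length $6$ in $H'$. Consecutive colours on this path are adjacent in $\widehat H$. Hence all its vertices carry marks, and the mark changes exactly once. The marks therefore properly colour the non-isolated vertices of $\Gamma_0$.
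\end{proof}

For $H_1$, we first force the core to be regular and then read off $\lambda$ from the degrees.

\begin{lemma}\label{lem:leaves}
Let $H=H_1$. Suppose that $\zeta$ and all $\sigma_i$ are correct, and that one of the following holds.
\begin{enumerate}
\item[(a)] All $p_i$ are correct.
\item[(b)] The statistic $\eta$ and all $b_i$ are correct, and $\sum_ip_i\le\sum_ip_i^*$.
\end{enumerate}
Then $\Gamma_0$ is $3$-colourable.
\end{lemma}
\begin{proof}
\emph{Step 1: The size of every colour class in the core is correct.}
Let $j$ be a colour whose type is an atom $A$. The correct size $n_j$ is $|A|/3$ if $A$ is active and $|A|$ otherwise. In both cases it is an integer.

In case (a), let $i$ be the colour of the tags of $A$. Since $p_i=a_i$, we have $s_i(v)\le1$ for all $v$. Only vertices of type $A$ have neighbours of colour $i$, and $\sigma_i$ equals the degree sum of the vertices of type $A$. So each of them has exactly one tag, and $|V_j|=e_{ij}=n_j$.

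In case (b), every leaf colour $i$ satisfies $b_i=a_i$, so all vertices of leaf colours have degree $1$. Consequently $\sum_{v\text{ in the core}}s(v)(s(v)-R)^2$ is correct. Its value is $\sum_{x=1}^N(R+x)x^2\le2RN^3$. A vertex with $1\le s(v)\le R/2$ would contribute at least $R^2/4>2RN^3$. Hence all core degrees exceed $R/2$, and
\[
 \sum_{v\text{ in the core}}|s(v)-R|\le\sum_{v\text{ in the core}}(s(v)-R)^2\le4N^3.
\]
Thus $a_j$ differs from $R|V_j|$ by at most $4N^3$, while $a_j^*$ differs from $Rn_j$ by at most $N^2$. As $4N^3+N^2<R$, we get $|V_j|=n_j$.

\smallskip
\emph{Step 2: Degrees.}
Call a colour \emph{plain} if it is a colour of plain leaves. Let $g(v)$ be the number of neighbours of $v$ whose colour is not plain. For $v$ of type $A$, write $\delta_v=\delta_A$. Consider
\[
 \Delta=\sum_{v\text{ in the core}}\bigl(g(v)-\delta_v-1\bigr)^2
 +\sum_{v\text{ not in the core}}g(v)\bigl(g(v)-1\bigr)
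 +\sum_v\sum_{i\text{ not plain}}s_i(v)\bigl(s_i(v)-1\bigr).
\]
All summands are nonnegative, and in $\widehat H$ they all vanish. Every vertex has neighbours in at most one plain colour, so
\[
 \sum_vg(v)^2=\sum_i\sigma_i-2\sum_{i\text{ plain}}\sigma_i+\sum_{i\text{ plain}}p_i .
\]
It follows that $\Delta-\sum_ip_i$ is a linear combination of the $\sigma_i$, the $e_{ij}$, and the class sizes from Step~1. So it is correct. Since $\sum_ip_i\le\sum_ip^*_i$ in both cases, $\Delta\le0$ in $H'$, and all summands vanish. Thus vertices outside the core have degree $1$, core vertices satisfy $g(v)=\delta_v+1$, and $s_i(v)\le1$ unless $i$ is plain.

\smallskip
\emph{Step 3: Every vertex of type $A$ has exactly one tag and exactly one neighbour in each layer adjacent to $A$.}
Fix a colour $j$ of type $A$. Let $Z$ be an adjacent layer or the set of tags of $A$. Suppose that in $\widehat H$ all neighbours in $Z$ of the vertices of colour $j$ have the same colour $i$. Then $e_{ij}=|V_j|$ and $s_i\le1$, so in $H'$ each vertex of colour $j$ has exactly one neighbour in $Z$. The supposition can fail only if $A$ is the first or fifth layer of a bundle and $Z=X$, or if $A$ and $Z$ are joined by switch edges. So it fails for at most one of the $\delta_A+1$ sets $Z$. For that set, the claim follows from $g(v)=\delta_A+1$.

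\smallskip
\emph{Step 4: Addresses.}
Put $\lambda(v)=s(v)-R$ on the core. If $i$ is the plain colour of $A$, then $\sigma_i=\sum_{v\text{ of type }A}s(v)(s(v)-\delta_A-1)$. Hence the sums of $1$, $\lambda$, and $\lambda^2$ over the vertices of type $A$ are correct. The sum of $s(u)s(v)$ over the edges of the core is correct too, since it equals $\zeta$ minus the sum of $\sigma_i$ over all leaf colours $i$. Now expand
\[
 \sum_{uv\text{ edge of the core}}\bigl(s(u)+s(v)-2R-c_{YZ}\bigr)^2,
\]
where $Y,Z$ are the layers of $u,v$. By Step~3, this is a linear combination of the quantities just listed. It is therefore correct, and it vanishes in $\widehat H$. So $\lambda(u)+\lambda(v)=c_{YZ}$ on every edge of the core of $H'$.

\smallskip
\emph{Step 5: $\lambda$ is a bijection.}
By Step~3, the layers $Y_{0,1},\dots,Y_{0,5}$ of $H'$ form $n+1$ disjoint paths, each attached to $X$ at both ends. Regard each path as an arc from the vertex attached to $Y_{0,1}$ to the vertex attached to $Y_{0,5}$. We obtain a digraph with $n+2$ vertices and $n+1$ arcs, in which all in-degrees and out-degrees are at most $1$. By Step~4, $\lambda$ increases by $1$ along each arc, as it does in $\Gamma$. So the digraph is acyclic and hence a single path, and $\lambda$ is injective on $X$. By Steps~3 and~4, it is then injective on each layer $Y_{j,r}$, by induction on $r$.

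Thus $\lambda$ maps each layer of $H'$ onto a set of integers with the same size, sum, and sum of squares as the corresponding layer of $\Gamma$. The latter is an interval. An interval with midpoint $c$ is the unique set of integers of its size that minimises $\sum_x(x-c)^2$. So the two sets coincide, and Lemma~\ref{lem:extract} applies.
\end{proof}

For $\CF_4$ we will have no access to the $p_i$, so we cannot begin with regularity. Instead, the sets $Q^i_t$ force a flow of value $h$ modulo $2h$ to pass through every address.

\begin{lemma}\label{lem:flow}
Let $H=H_2$. If $\zeta$, $\eta$, all $b_i$, and all $y_{ij}$ are correct, then $\Gamma_0$ is $3$-colourable.
\end{lemma}
\begin{proof}
\emph{Step 1: Addresses.}
By \eqref{eq:sum} and \eqref{eq:degrees}, for any two adjacent colours $i,j$ the sum $s(u)+s(v)$ takes a single value $\gamma_{ij}$ on the edges of $\widehat H$ between them. The quantity
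\[
 \sum_{i<j}\sum_{uv\in E_{ij}}\bigl(s(u)+s(v)-\gamma_{ij}\bigr)^2
 =\eta+2\zeta+\sum_{i<j}\bigl(\gamma_{ij}^2e_{ij}-2\gamma_{ij}y_{ij}\bigr),
\]
summed over adjacent colours, is correct. So $s(u)+s(v)=\gamma_{ij}$ also holds on $E_{ij}$ in $H'$. The colour $i$ of an end vertex has $a_i=h$ and $b_i=h^2$, so it contains exactly one vertex, of degree $h$.

Give the two end vertices of $H'$ the addresses $0$ and $N+1$. For every other vertex $v$, let its address $\lambda(v)$ be the rational number $t$ that solves the equation in \eqref{eq:degrees} for its type. Then addresses change along edges as they do in $H$. Edges of the core satisfy $\lambda(u)+\lambda(v)=c_{YZ}$. The address increases by $1$ along an edge from type $\mathsf Q^3$ to a core or end vertex. It is constant along all other edges.

\smallskip
\emph{Step 2: Every $t\in[N]$ is the address of a core vertex.}
Suppose that $t$ is not. Let $U$ be the set of vertices whose address is an integer that is at least $t$. It contains the end vertex $N+1$, but not $0$. Call an edge \emph{outer} if it does not lie inside the core. No outer edge leaves $U$, since such an edge would end in a core vertex of address $t$.

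Each outer edge has exactly one endpoint of type $\mathsf Q^1$ or $\mathsf Q^3$. The degrees of all vertices of types $\mathsf Q^1,\mathsf Q^2,\mathsf Q^3$ in $U$ are divisible by $2h$. Counting the outer edges in $U$ from both sides gives
\begin{equation}\label{eq:flow}
 0\equiv h+\sum_{v\in U\text{ in the core}}\bigl(\delta_v-g(v)\bigr)\pmod{2h},
\end{equation}
where $\delta_v=\delta_A$ for $v$ of type $A$, and $g(v)$ is the number of neighbours of $v$ in the core. The degree sum of the core vertices is correct, so it equals
\begin{equation}\label{eq:degsum}
 \sum_{x=1}^N2h(x+1)+2|E(\Gamma)|\le4hN^2 .
\end{equation}
Each core vertex in $U$ has degree at least $4h$, so there are at most $N^2$ of them. Hence $0\le\sum\delta_v\le N^3$ in \eqref{eq:flow}. Also $0\le\sum g(v)\le2|E(\Gamma)|\le N^2$. As $h>N^3$, this contradicts \eqref{eq:flow}.

\smallskip
\emph{Step 3: $\lambda$ is a bijection on the core.}
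For each $x\in[N]$, choose a core vertex $v_x$ with address $x$. Round the degree of $v_x$ down to $2h(x+1)$, and the degrees of all other core vertices down to $0$. By \eqref{eq:degsum}, the total change is $2|E(\Gamma)|\le N^2$. The same holds for the corresponding rounding in $H$. In particular, all core degrees lie between $0$ and $5hN$.

Let $t$ be the last vertex of an atom, and let $U_t$ be the set of core vertices of $H'$ whose type is an atom contained in $[t]$. Put $f(y)=y\bigl(y-(2t+3)h\bigr)$. Since all $a_i$ and $b_i$ are correct, the sum of $f(s(v))$ over $U_t$ in $H'$ equals the sum over $[t]$ in $H$. We have $|f'(y)|\le10hN$ for $0\le y\le5hN$, so rounding yields
\[
 \Bigl|\sum_{x:\,v_x\in U_t}f\bigl(2h(x+1)\bigr)-\sum_{x\in[t]}f\bigl(2h(x+1)\bigr)\Bigr|\le20hN^3<4h^2 .
\]
The value $f(2h(x+1))=2h^2(x+1)(2x-2t-1)$ is at most $-4h^2$ for $x\in[t]$ and at least $4h^2$ for $x>t$. Hence $v_x\in U_t$ if and only if $x\le t$. As this holds for every atom, $v_x$ has the same type as $x$, and thus the same degree. The vertices $v_x$ therefore exhaust the degree sum \eqref{eq:degsum}, and the core has no other vertices. Now Lemma~\ref{lem:extract} applies.
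\end{proof}

\subsection{Hardness for Uncoloured Graphs}

Let $J$ be a coloured graph, and let $z=(z_1,\dots,z_q)$ be integers with $z_i+1\ge|V_i|$. Pad each $V_i$ with isolated vertices to size $z_i+1$, turn it into a clique, and forget the colours. We call the resulting graph $J[z]$.

We compute its homomorphism counts. In the following, $s$, the statistics, and the adjacency relation $\sim$ refer to the padded graph $J$, and $\sum_{u\sim v}$ ranges over ordered pairs. A vertex $v\in V_i$ has degree $d(v)=z_i+s(v)$ in $J[z]$. Put
\[
 \tau_i=\sum_{v\in V_i}d(v)=z_i(z_i+1)+a_i,\qquad
 \rho_i=\sum_{v\in V_i}d(v)^2=z_i^2(z_i+1)+2a_iz_i+b_i .
\]
Abbreviating $\Pi_F=\hom(F,J[z])$, we have
\begin{align}
 \Pi_{P_0}&=\sum_i(z_i+1),\qquad \Pi_{P_1}=\sum_i\tau_i,\qquad \Pi_{P_2}=\sum_i\rho_i,\label{eq:P2}\\
 \Pi_{P_3}&=\sum_i\tau_i^2-\Pi_{P_2}+\sum_{i,j}e_{ij}z_iz_j+2\sum_i\sigma_iz_i+2\zeta,\label{eq:P3}\\
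 \Pi_{P_4}&=\sum_i(z_i+1)\tau_i^2+2\sum_i\tau_i\Bigl(\sigma_i+\sum_je_{ij}z_j\Bigr)
   +\sum_v\Bigl(\sum_{u:\,u\sim v}d(u)\Bigr)^2-2\Pi_{P_3}-\Pi_{P_2},\label{eq:P4}\\
 \Pi_{S_3}&=\sum_i\bigl(z_i^3(z_i+1)+3a_iz_i^2+3b_iz_i\bigr)+\eta,\label{eq:S3}\\
 \Pi_{S_3^+}&=\sum_i\rho_i\tau_i-\Pi_{S_3}+\sum_{u\sim v}d(u)^2d(v),\label{eq:fork}\\
 \Pi_{C_3}&=\sum_i\bigl(z_i^3-z_i+3p_i-3a_i\bigr)+6\sub(C_3,J),\label{eq:C3}\\
 \Pi_{C_4}&=\sum_i\bigl(z_i^4+z_i+4(z_i-2)p_i+5a_i+2b_i\bigr)+2\sum_{i,j}e_{ij}^2+4\omega+8\sub(C_4,J).\label{eq:C4}
\end{align}
Here $\omega$ counts the walks of length $3$ in $J$ whose endpoints are distinct and of the same colour.

To verify these identities, write the adjacency matrix of $J[z]$ as $M=\sum_i\chi_i\chi_i^\tp-I+M_J$, where $\chi_i$ is the indicator vector of $V_i$ and $M_J$ is the adjacency matrix of $J$. Then
\[
 \Pi_{P_3}=d^\tp Md,\qquad
 \Pi_{P_4}+2\Pi_{P_3}+\Pi_{P_2}=\|(M+I)d\|_2^2,\qquad
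 \Pi_{S_3^+}=\sum_{u,v}M_{uv}d(u)^2d(v).
\]
Moreover, $\Pi_{S_3}=\sum_vd(v)^3$ and $\Pi_{C_r}=\operatorname{tr}M^r$. In expanding the traces, use $\chi_i^\tp M_J\chi_j=e_{ij}$, $\chi_i^\tp M_J^2\chi_i=p_i$, $\sum_i\chi_i^\tp M_J^3\chi_i=\omega+\operatorname{tr}M_J^3$, and $\operatorname{tr}M_J^4=\sum_i(2b_i-a_i)+8\sub(C_4,J)$.

We regard the right-hand sides as polynomials $\Pi^J_F\in\mathbb Z[z_1,\dots,z_q]$ of degree at most $5$. Their coefficients are integer polynomials in the local statistics and in $\omega$, $\sub(C_3,J)$, and $\sub(C_4,J)$. Let $\Pi^*_F$ be obtained by substituting the target values for the local statistics and $0$ for these last three numbers.

It remains to force an arbitrary graph to be of the form $J[z]$. The next lemma finds one clique, using only paths of length at most $3$.

\begin{lemma}\label{lem:clique}
Let $\mu$ be a sufficiently large integer, let $z\ge\mu^5$ be an integer, and let $a\in[0,\mu]$. Suppose that $G$ has at most $z+\mu$ non-isolated vertices and that the numbers $w_r=\hom(P_r,G)$ satisfy
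\[
 |w_1-z(z+1)|\le\mu,\qquad |w_2-z^2(z+1)-2az|\le\mu,\qquad |w_3-z^3(z+1)-2az^2|\le\mu z.
\]
Then $G$ has a clique $K$ of size $z+1$ such that exactly $a$ edges leave $K$.
\end{lemma}
\begin{proof}
Add or delete isolated vertices so that $G$ has exactly $n=z+1+\mu$ vertices. Let $d$ be its degree vector, $\bar d(v)=n-1-d(v)$, and $\bar E$ the set of non-edges. Then $|\bar E|=O(\mu z)$. We claim that
\begin{equation}\label{eq:nonedges}
 \sum_{uv\in\bar E}\bigl(n-\bar d(u)-\bar d(v)\bigr)=O(\mu^2z).
\end{equation}
For a clique of size $z+1$ with $\mu$ isolated vertices, the sum is $\mu(z+1)(1-\mu)+\binom\mu2(2-n)$. In general it equals $n|\bar E|-n(n-1)^2+2(n-1)w_1-w_2$, where $|\bar E|=\binom n2-w_1/2$. So its values for these two graphs differ by $O(\mu z)$, which proves \eqref{eq:nonedges}.

Let $U=\{v:\bar d(v)>n/4\}$ and $K=V(G)\setminus U$. Then $|U|=O(\mu)$. Let $x$ be the number of non-edges inside $K$. Each of them contributes at least $n/2$ to \eqref{eq:nonedges}. The non-edges inside $U$ contribute at least $-|U|^2n$ in total. A non-edge $uv$ with $u\in U$ and $v\in K$ contributes at least $d(u)-\bar d(v)$. Every $u\in U$ lies in at least $n/4-|U|\ge n/5$ such non-edges, and the terms $\bar d(v)$ add up to at most $2|U||\bar E|=O(\mu^2z)$. Therefore
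\[
 x+\sum_{u\in U}d(u)=O(\mu^2).
\]
This gives $w_1=|K|(|K|-1)+O(\mu^2)$, and hence $|K|=z+1$.

Let $a'$ be the number of edges leaving $K$, let $\chi$ be the indicator vector of $K$, and let $M$ be the adjacency matrix of $G$. Then $d=z\chi+\varepsilon$ and $M\chi=z\chi+\varepsilon'$, where $\varepsilon$ and $\varepsilon'$ have $\ell_1$-norm $O(\mu^2)$ and $\chi^\tp\varepsilon=a'-2x$. Thus
\begin{align*}
 w_2&=d^\tp d=z^2(z+1)+2(a'-2x)z+O(\mu^4),\\
 w_3&=d^\tp Md=z^3(z+1)+2(a'-3x)z^2+O(\mu^4z).
\end{align*}
Since $z\ge\mu^5$ and $\mu$ is large, $a'-2x=a=a'-3x$. So $x=0$ and $a'=a$.
\end{proof}

Choose $m=N^{O(1)}$ larger than $|V(H)|$, than the target values of all local statistics, and than a sufficiently large constant depending on $q$. From now on, let
\[
 z_0=m,\qquad z_i=z_{i-1}^{25}\quad(i\in[q]),\qquad z=(z_1,\dots,z_q).
\]

\begin{lemma}\label{lem:uncolour}
Let $\CF\in\{\CF_1,\dots,\CF_4\}$, and suppose that $\hom(F,G)=\Pi_F^*(z)$ for all $F\in\CF$. Then there is a coloured graph $H'$ such that $\Pi_F^{H'}=\Pi^*_F$ as polynomials for all $F\in\CF$.
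\end{lemma}
\begin{proof}
We find disjoint cliques $K_q,K_{q-1},\dots,K_1$ in $G$, in this order, such that $|K_i|=z_i+1$ and exactly $a_i^*$ edges leave $K_i$. Let $G_i$ be obtained from $G$ by deleting the edges inside $K_{i+1},\dots,K_q$. We maintain the invariant
\begin{equation}\label{eq:invariant}
 \hom(P_r,G_i)=\Pi^*_{P_r}(z_1,\dots,z_i,0,\dots,0)+O(m^2)\qquad(r=1,2,3),
\end{equation}
which holds for $i=q$.

Let $i\ge1$ and $\mu=z_{i-1}^5$, so that $z_i=\mu^5$. By the constraint for $P_0$, the graph $G_i$ has at most $\sum_{j=1}^i(z_j+1)+\sum_{j>i}a_j^*\le z_i+\mu$ non-isolated vertices. By \eqref{eq:P2}, \eqref{eq:P3}, and $e_{ii}^*=0$, the three counts in \eqref{eq:invariant} are
\[
 z_i(z_i+1)+O(z_{i-1}^4),\quad
 z_i^2(z_i+1)+2a_i^*z_i+O(z_{i-1}^4),\quad
 z_i^3(z_i+1)+2a_i^*z_i^2+O(z_{i-1}^4z_i).
\]
Lemma~\ref{lem:clique} yields a clique $K_i$ of size $z_i+1$ in $G_i$ that is left by exactly $a_i^*$ edges. The vertices of the earlier cliques have degree at most $m<z_i$ in $G_i$. So $K_i$ is disjoint from these cliques, and the same edges leave it in $G$ and in $G_i$.

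To establish \eqref{eq:invariant} for $i-1$, let $s$ be the degree vector of $G_{i-1}$. It is congruent modulo $z_i$ to that of $G_i$. Hence $\hom(P_r,G_i)\equiv\hom(P_r,G_{i-1})\pmod{z_i}$ for $r=1,2$, and
\[
 \hom(P_3,G_i)\equiv\hom(P_3,G_{i-1})+\sum_{u,v\in K_i,\ u\ne v}s(u)s(v)\pmod{z_i}.
\]
The last sum is at most $(a_i^*)^2\le m^2$. Replacing $z_i$ by $0$ does not change the value of $\Pi^*_{P_r}$ modulo $z_i$. So \eqref{eq:invariant} holds for $i-1$ as a congruence modulo $z_i$. Since $\hom(P_1,G_{i-1})\le\mu$, we have $\hom(P_r,G_{i-1})\le\mu^2$ for $r=1,2,3$. Both sides of the congruence are thus smaller than $z_i/2$ in absolute value, and it is an equality.

In the end, the cliques partition $V(G)$. Let $H'$ be $G_0$ with the colour classes $K_1,\dots,K_q$. Then $G=H'[z]$, so $\Pi_F^{H'}-\Pi_F^*$ vanishes at $z$ for each $F\in\CF$. The graph $H'$ has $O(m)$ edges, so the coefficients of this polynomial are integers of absolute value $O(m^4)$, and thus smaller than $z_1$. Its degree is at most $5$, so distinct monomials evaluate to distinct powers of $z_1$. Hence all its coefficients vanish.
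\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The reduction outputs the count $\Pi_F^*(z)$ for each $F\in\CF$. These integers are positive, because the leading power of $z_q$ dominates. Since $q=O(1)$ and $N=2^{O(|w|)}$, they are bounded by $2^{O(|w|)}$. They are computable in polynomial time by Lemma~\ref{lem:targets}.

Suppose that $w\in L$. Mark $H$ as in Lemma~\ref{lem:targets}. If $\CF$ contains a cycle, then $H=H_1$. This graph has no cycles of length $3$ or $4$, and it has a bipartition in which each type lies on one side, so $\omega=0$. In all cases $\Pi_F^H=\Pi_F^*$ for $F\in\CF$, and $H[z]$ satisfies the constraints.

Conversely, suppose that some graph satisfies the constraints. Take $H'$ from Lemma~\ref{lem:uncolour} and compare coefficients. By \eqref{eq:P2}, all $a_i$ are correct. By \eqref{eq:P3}, so are $\zeta$, all $e_{ij}$, and all $\sigma_i$.
\begin{itemize}
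\item For $\CF_1$, equation \eqref{eq:S3} shows that $\eta$ and all $b_i$ are correct. Equation \eqref{eq:C3} gives $\sum_ip_i+2\sub(C_3,H')=\sum_ip_i^*$. So Lemma~\ref{lem:leaves}(b) applies.
\item For $\CF_2$, equation \eqref{eq:P4} determines the polynomial $\sum_v(\sum_{u:\,u\sim v}d(u))^2$. Its coefficient of $z_i^2$ is $p_i$. So Lemma~\ref{lem:leaves}(a) applies.
\item For $\CF_3$, the coefficient of $z_i$ in \eqref{eq:C4} is $1+4p_i$. Again Lemma~\ref{lem:leaves}(a) applies.
\item For $\CF_4$, equation \eqref{eq:S3} shows that $\eta$ and all $b_i$ are correct. Then \eqref{eq:fork} determines the polynomial $\sum_{u\sim v}d(u)^2d(v)$. For $i\ne j$, its coefficient of $z_iz_j$ is $2y_{ij}$. So Lemma~\ref{lem:flow} applies.
\end{itemize}
In each case $\Gamma_0$ is $3$-colourable, and hence $w\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Membership in $\NEXP$ was noted in Section~\ref{sec:prelim}. For hardness, apply Theorem~\ref{thm:reduction} to $\CF_1$ and an $\NEXP$-complete language in $\NE$. For the subgraph version, let $h_F=\hom(F,G)$ and $n_F=\sub(F,G)$. Then
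\begin{align*}
 h_{P_0}&=n_{P_0}, & h_{P_1}&=2n_{P_1},\\
 h_{P_2}&=2n_{P_2}+2n_{P_1}, & h_{C_3}&=6n_{C_3},\\
 h_{S_3}&=6n_{S_3}+6n_{P_2}+2n_{P_1}, & h_{P_3}&=2n_{P_3}+6n_{C_3}+4n_{P_2}+2n_{P_1}.
\end{align*}
This linear system is invertible, so the two versions reduce to each other. An instance whose translated counts are not natural numbers is a no-instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
A connected graph with no subgraph $P_3$ is a star or a triangle. So $F$ contains a path $P_3$, and by connectivity some fourth edge touches this path. Together they form $P_4$, $C_4$, $S_3^+$, or a triangle with a pendant edge. The last graph contains $S_3$ and $C_3$. Thus the finite set $\CF$ contains one of $\CF_1,\dots,\CF_4$, and we conclude as before.
\end{proof}

\section{The Complexity of Unary Homomorphism Reconstruction}\label{sec:unary}

The counts in Theorem~\ref{thm:reduction} have only linearly many bits. This is what allows us to pass to unary encoding.

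\begin{proof}[Proof of Corollary~\ref{cor:unary}]
Assume (1), and let $L\in\NE$. The set $\CF$ contains one of $\CF_1,\dots,\CF_4$. Apply Theorem~\ref{thm:reduction} to a word $w$ and write the counts in unary. The resulting instance has length $2^{O(|w|)}$ and can be decided in time $2^{O(|w|)}$. So $L\in\EE$, which proves (3).

Assume (3), and let $\CF'$ be finite. Then $\HomR(\CF')\in\NE=\EE$. Consider a unary instance of length $n$. Reject it if some graph has two different counts, and otherwise delete repeated constraints. In binary, the remaining instance has length $O(\log n)$, so it can be decided in time $n^{O(1)}$. This proves (2), which trivially implies (1).
\end{proof}

\section{Polynomial Space for Star Counts}\label{sec:stars}

As in \cite{GervensGHS26}, we use that star counts depend only on the degree sequence. The dynamic program of that paper takes exponential time for binary counts. To obtain polynomial space, we guess the degree sequence without storing it.

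For integers $d_1\ge\dots\ge d_n\ge0$, let $d'_i=|\{v:d_v\ge i\}|$ and $r=|\{i:d_i\ge i\}|$. By the criterion of Ruch and Gutman \cite{RuchG79}, the sequence is the degree sequence of a graph if and only if its sum is even and
\begin{equation}\label{eq:RG}
 \sum_{i=1}^t(d_i+1)\le\sum_{i=1}^td'_i\qquad\text{for all }t\in[r].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stars}]
For given $n$ and $r$, the sequences above correspond bijectively to the pairs of sequences $d_1\ge\dots\ge d_r\ge r$ and $n\ge d'_1\ge\dots\ge d'_r\ge r$. For $j\ge1$, the number of homomorphisms from the star with $j$ edges is
\[
 \sum_{v=1}^nd_v^{\,j}=\sum_{i=1}^r\Bigl(d_i^{\,j}+(d'_i-r)\bigl(i^j-(i-1)^j\bigr)\Bigr).
\]
Guess $r\le n\le\sum_im_i|V(F_i)|$. Then guess the pairs $(d_i,d'_i)\in[r,n]^2$ one at a time. Check monotonicity and \eqref{eq:RG} along the way, and accumulate the displayed sums for all $j\le\max_i|V(F_i)|$. Finally, check that the degree sum is even and that each $m_i$ is the product of the counts of the components of $F_i$. This takes polynomial space, and Savitch's theorem removes the nondeterminism.
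\end{proof}

\section{Conclusions}

Homomorphism reconstruction reaches its full complexity with constraint graphs of three edges, and it does not do so with two edges unless $\PSPACE=\NEXP$. It is also $\NEXP$-complete for the five paths of length at most $4$.

Our results fall short of a complete classification. Consider a finite set $\CF$ of connected graphs that is closed under connected subgraphs. If $\CF$ contains only stars, then $\HomR(\CF)$ is in $\PSPACE$. If it contains all of $P_3$, $S_3$, and $C_3$, or any graph other than $P_3$, $C_3$, and the stars, then the problem is $\NEXP$-complete. We leave the remaining sets open. The two minimal ones are $\{P_0,P_1,P_2,P_3\}$ and $\{P_0,P_1,P_2,C_3\}$. The first would decide whether four is the least walk length that causes $\NEXP$-hardness, and the second whether constraint graphs with three vertices suffice.

\end{document}
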